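\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\AA{\mathcal{A}}\def\BB{\mathcal{B}}\def\CC{\mathcal{C}}\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}\def\GG{\mathcal{G}}\def\HH{\mathcal{H}}\def\NN{\mathcal{N}}
\def\PP{\mathcal{P}}\def\RR{\mathcal{R}}\def\TT{\mathcal{T}}\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}\def\ZZ{\mathcal{Z}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\c{\mathfrak{c}}\def\z{\mathfrak{z}}
\def\q{\mathfrak{q}}\def\n{\mathfrak{n}}\def\r{\mathfrak{r}}
\def\sl{\mathfrak{sl}}\def\gl{\mathfrak{gl}}
\def\ev{\overline{0}}\def\od{\overline{1}}\def\sub{\subseteq}\def\d{\partial}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ber}{Ber}\DeclareMathOperator{\Ad}{Ad}
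\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Defect groups for supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the defect groups of all blocks of the general linear, orthosymplectic, exceptional and queer supergroups, and prove that they are unique up to conjugacy. In the Kac--Moody case, the defect group of a block of atypicality $k$ is generated by $k$ commuting copies of $\sl(1|1)$, and it is the vertex of every simple module in the block. Further, we prove analogues of Brauer's first main theorem and of the Green correspondence. Finally, we show that uniqueness fails for general quasireductive supergroups and for vertices of general modules, and that the literal analogue of Brou\'e's conjecture is false.
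\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

In this paper we develop a theory of \emph{defect groups} for blocks of complex algebraic supergroups. It explains the atypicality of a block in terms of subgroups. For the supergroups we treat, the conjugacy of Sylow subgroups is the special case of the principal block.

\subsection{Finite groups}
In characteristic $p$, a vertex of an indecomposable module of a finite group $G$ is a minimal subgroup relative to which the module is projective. A defect group of a block is defined in the same way, using all modules in the block at once. Both are unique up to conjugacy. The theorems of Brauer and Green then relate the blocks and modules attached to a subgroup $D$ with those of $N_G(D)$, see \cite{Al}. When the defect group is abelian, it is the vertex of every simple module in the block \cite{Kn}. All of this rests on the Mackey formula.

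\subsection{Supergroups}
Let $\GG$ be a quasireductive supergroup, that is, one whose even part has reductive identity component. Serganova, Sherman and Vaintrob \cite{SSV}, building on \cite{SSh,SV}, defined the Sylow subgroups of $\GG$ and proved that they are conjugate. They asked for a theory of defect subgroups and for a Green correspondence, and they expected atypicality to emerge from such a theory. Boe, Kujawa and Nakano \cite{BKN} had earlier suggested viewing their detecting subalgebras as defect subalgebras of the principal block. More recently, Entova-Aizenbud, Serganova and Sherman \cite{EASS} proved a version of the Green correspondence for the normalizer of a Sylow subgroup. They also proposed a conjectural candidate for the defect groups of $GL(m|n)$ and $OSp(m|2n)$, in terms of relative projectivity.

The obstacle is that there is no Mackey formula: double cosets move in families, and their stabilizers jump. We will see that the resulting difficulties are real.

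\subsection{Defect groups}
All subgroups are assumed to be quasireductive, and conjugacy means conjugacy under $\GG_0$.

\begin{definition}
A $\GG$-module $M$ is \emph{relatively $\HH$-projective} if the natural map $M\to\Ind_\HH^\GG\Res_\HH^\GG M$ splits. A block is relatively $\HH$-projective if all its modules are. A \emph{vertex} of an indecomposable module, or a \emph{defect group} of a block, is a minimal subgroup $\HH$ with this property.
\end{definition}

We call $\GG$ \emph{Kac--Moody} if it is $GL(m|n)$, or is connected with Lie superalgebra $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $F(4)$ or $G(3)$. Given mutually orthogonal, linearly independent isotropic roots $\beta_1,\dots,\beta_k$, let $\DD_k$ be the smallest subgroup whose Lie superalgebra contains the root spaces $\g_{\pm\beta_i}$. For $GL(m|n)$ this is $SL(1|1)^k$.

\begin{thm}\label{thm KM}
Let $\GG$ be Kac--Moody, let $\BB$ be a block of atypicality $k$, and let $\HH\sub\GG$. The following are equivalent:
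\begin{enumerate}
\item $\BB$ is relatively $\HH$-projective;
\item some simple module in $\BB$ is relatively $\HH$-projective;
\item $\HH$ contains a conjugate of $\DD_k$.
\end{enumerate}
Thus the defect groups of $\BB$, and the vertices of each of its simple modules, are exactly the conjugates of $\DD_k$.
\end{thm}

The theorem also holds for the disconnected group $OSp(m|2n)$, see Remark \ref{remark disconnected}. For the queer supergroup, defect groups need not be nilpotent. Its blocks are labelled by cores, as recalled in Section \ref{section queer}.

\begin{thm}\label{thm Q}
Let $\BB$ be a block of $Q(n)$ whose core has $n-k$ entries. Then $\BB$ is relatively $\HH$-projective if and only if $\HH$ contains a conjugate of
\[
Q(2)^{k/2}\quad(k\text{ even}),\qquad Q(2)^{(k-1)/2}\times Q(1)\quad(k\text{ odd}).
\]
\end{thm}

In both cases, if $\DD$ is the defect group and $M$ lies in $\BB$, it follows that restriction $\Ext^\bullet_\GG(M,M')\to\Ext^\bullet_\DD(M,M')$ is injective for every $M'$. In particular, $M$ is projective as soon as it is projective over $\DD$.

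\subsection{The Brauer and Green correspondences}
The role of the Brauer construction is played by the Duflo--Serganova functor $DS_x$, where $x$ is a generic odd element of the defect group (see Section \ref{section local}).

\begin{thm}\label{thm BG}
Let $\GG$ be Kac--Moody, $\DD=\DD_k$, $\NN=\NN_\GG(\DD)$ and $\ZZ=\CC_\GG(\DD)$, and let $x\in(\operatorname{Lie}\DD)_{\od}$ be generic.
\begin{enumerate}
\item The functor $DS_x$ induces a bijection between the blocks of $\GG$ with defect group $\DD$ and the $\NN$-orbits of projective simple $\ZZ\DD/\DD$-modules, taken up to parity.
\item Let $M$ be a finite-dimensional indecomposable module in such a block, with $DS_xM\neq0$. Then a decomposition of $\Res_\NN M$ into indecomposables has exactly one summand $f(M)$ not killed by $DS_x$, and $f(M)$ determines $M$ up to isomorphism.
\end{enumerate}
\end{thm}

The blocks of these supergroups were previously classified type by type \cite{Ge,GS,Ma}. Part (1) gives a single description of them, in the form of Brauer's first main theorem. Part (2) applies in particular to all simple modules.

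\subsection{Where the analogy ends}
One might hope to deduce these theorems from a general theory of vertices. That is not possible.

\begin{thm}\label{thm counter}
\begin{enumerate}
\item The supergroup $SP(2)$, with Lie superalgebra $\mathfrak{spe}(2)$, has a block with two nonconjugate defect groups. Both are vertices of the same simple module.
\item For $n\geq2$, the Kac module of highest weight $0$ over $GL(n|n)$ has nonconjugate vertices. One of them lies in no Sylow subgroup.
\item The principal blocks of $GL(2|2)$ and of the normalizer of its Sylow subgroup are not derived equivalent.
\end{enumerate}
\end{thm}

\subsection{Compact conjugacy}
Our substitute for the Mackey formula is the localization of Berezin integrals. This method is due to Schwarz and Zaboronsky \cite{SZ}, and it was used in \cite{SV} to compute volumes of homogeneous superspaces. The key new point is that the integrals are taken over a compact form, so only the zeros of a vector field on that compact form matter. This gives the following, for every connected quasireductive $\GG$.

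\begin{thm}\label{thm compact}
Let $K\sub\GG_0$ be a maximal compact subgroup such that $K\cap\HH_0$ is maximal compact in $\HH_0$. Let $x\in\g_{\od}$, and suppose that $[x,x]$ lies in the complexified Lie algebra of a torus of $K$. If $M$ is finite-dimensional and relatively $\HH$-projective, and $DS_xM\neq0$, then
\[
x\in\Ad(K)\,\h_{\od}.
\]
\end{thm}

For splitting subgroups, conjugacy under $\GG_0$ was shown in \cite[Thm.~2.15]{SSh}. Conjugacy under $K$ is much stronger, because a compact torus cannot change the absolute values of the coordinates of $x$. The uniqueness in Theorem \ref{thm KM} follows quickly from this. For existence we construct central elements as transfers from $\DD_k$. When $k=0$, this construction is closely related to Gorelik's ghost centre \cite{Go1}.

\subsection{Open problems}
We do not determine the defect groups of the periplectic supergroups in general, nor the image of the map $f$ in Theorem \ref{thm BG}.

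\subsection{Outline of article}
Section 2 introduces the transfer. Section 3 contains the localization results, including Theorem \ref{thm compact}. We prove Theorem \ref{thm KM} in Section 4, Theorem \ref{thm Q} in Section 5, and Theorem \ref{thm BG} in Section 6. Section 7 gives the examples of Theorem \ref{thm counter}.

\section{Relative projectivity and transfer}

\subsection{Conventions}
We work over $\C$ and use the notation of \cite{SSV}. A \emph{block} is a minimal nonzero direct summand of $\Rep\GG$ stable under the parity shift $\Pi$. Blocks contain infinite-dimensional modules, but individual modules are finite-dimensional unless we say otherwise. Projective and injective modules coincide.

For $x\in\g_{\od}$ we write $x^2=\frac12[x,x]$. We say that $x^2$ \emph{generates} a torus $\TT$ if $\TT$ is the smallest algebraic subgroup whose Lie algebra contains $x^2$. Then $DS_xM$ is the cohomology of $x$ on $M^\TT$. The functor $DS_x$ commutes with tensor products and duals, and the centralizer of $x$ acts on it, see \cite{GHSS}.

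A subgroup $\HH'\sub\HH$ is \emph{splitting} if every $\HH$-module is relatively $\HH'$-projective. In that case, by transitivity of induction, a $\GG$-module is relatively $\HH$-projective if and only if it is relatively $\HH'$-projective. The subgroup of $\HH$ generated by $\h_{\od}$ is connected and splitting \cite[Lem.~2.11]{SSh}. We may therefore assume that $\HH$ is connected.

\subsection{The transfer}
Let $\HH\sub\GG$ be connected and put $\XX=\GG/\HH$. Choose $K$ as in Theorem \ref{thm compact}, and let $\XX_c$ be the compact CS form of $\XX$ with underlying manifold $K/(K\cap\HH_0)$. This manifold has a $K$-invariant orientation, so we regard Berezin forms as densities on $\XX_c$.

By the proof of \cite[Thm.~5.3]{SSV}, integration over $\XX_c$ identifies $\Gamma(\XX,\Ber_\XX)$ with the $\GG$-finite vectors in $\C[\XX]^*$. Hence for a $\GG$-module $A$ we have
\begin{equation}\label{eq frobenius}
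\Hom_\GG(\C[\XX],A)\cong(\Gamma(\XX,\Ber_\XX)\otimes A)^\GG\cong(\Ber(\g/\h)^*\otimes A)^\HH .
\end{equation}
An element $a$ on the right corresponds to an invariant $A$-valued form $\omega_a$, and to the map $f\mapsto\int_{\XX_c}f\omega_a$.

\begin{definition}
The \emph{transfer} of $a$ is $\Tr_\HH^\GG(a)=\int_{\XX_c}\omega_a\in A^\GG$.
\end{definition}

When $\Ber(\g/\h)$ is trivial we trivialize it and view the transfer as a map $A^\HH\to A^\GG$, possibly odd. The transfer is natural in $A$, and it is transitive by Fubini's theorem. Up to a nonzero scalar, it has the following two special forms.
\begin{itemize}
\item If $\HH$ is normal and $\GG/\HH$ is even, it is averaging over $\GG_0$.
\item If $\GG_0=\HH_0$ and $\h$ has a complement spanned by anticommuting odd elements $y_1,\dots,y_r$ of square zero, it is $a\mapsto y_1\cdots y_r\cdot a$. Indeed, $\C[\XX]$ is then an exterior algebra, and $y_1\cdots y_r$ sends its top element to $\pm1$.
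\end{itemize}

The next lemma is the analogue of Higman's criterion.

\begin{lemma}\label{lemma higman}
\begin{enumerate}
\item $M$ is relatively $\HH$-projective if and only if $\id_M\in\End(M)$ is a transfer from $\HH$.
\item Suppose $\Ber(\g/\h)$ is trivial. Let $a_M\in\End(M)^\HH$ be natural in $M\in\BB$, and suppose that $z_M=\Tr_\HH^\GG(a_M)$ is even. If $z$ is nonzero on every simple module of $\BB$, then $\BB$ is relatively $\HH$-projective.
\item If $a$ is the action of an element of $\C[\GG]^*$, it suffices in (2) that $z$ is not nilpotent on one module of $\BB$.
\end{enumerate}
\end{lemma}

\begin{proof}
A retraction of $M\to M\otimes\C[\XX]$ is the same as a $\GG$-map $\C[\XX]\to\End(M)$ sending $1$ to $\id_M$. So (1) follows from \eqref{eq frobenius}.

In (2), $z$ is an endomorphism of the identity functor, so it is invertible on every finite-dimensional module in $\BB$. The operators $z^{-1}\int f\omega_a$ define a retraction. It is natural in $M$, so it extends to infinite-dimensional modules.

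In (3), the generalized eigenspaces of $z$ give a $\Pi$-stable decomposition of $\Rep\GG$. Thus $z$ has only one eigenvalue on $\BB$.
\end{proof}

\section{Localization on compact forms}

We keep the notation of the previous section. Let $x\in\g_{\od}$, and suppose that $x^2$ generates a torus $\TT$ in which $T_c=\TT\cap K$ is maximal compact. Write $Q$ for the vector field of $x$ on $\XX$, and $\h_p$ for the stabilizer in $\g$ of a closed point $p$. Then $Q$ vanishes at $p$ if and only if $x\in\h_p$. In that case $x^2\in\h_p$, so $\TT$ fixes $p$.

\subsection{Vanishing}
Choose finitely many odd $\TT$-weight vectors $\theta_j\in\C[\XX]$ such that the common zeros of the functions $u_j=Q\theta_j$ are exactly the zeros of $Q$. Let $\bar u_j$ be an even smooth function on $\XX_c$, of weight opposite to that of $u_j$, whose body is the complex conjugate of the body of $u_j$. Set\[
\eta=\sum_j\bar u_j\theta_j,\qquad \Phi=Q\eta .
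\]
Since $\eta$ is $T_c$-invariant, we have $Q\Phi=0$. The body of $\Phi$ is $\sum|u_j|^2$.

Let $\omega$ be a smooth $Q$-invariant density. The derivative of $\int e^{-t\Phi}\omega$ with respect to $t$ is, up to sign, the integral of the Lie derivative of $\eta e^{-t\Phi}\omega$ along $Q$. It is therefore zero, and
\begin{equation}\label{eq limit}
\int_{\XX_c}\omega=\lim_{t\to\infty}\int_{\XX_c}e^{-t\Phi}\omega .
\end{equation}
Away from the zeros of $Q$, the integrand decays exponentially.

\begin{proof}[Proof of Theorem \ref{thm compact}]
By Lemma \ref{lemma higman}, there is a $\GG$-invariant $\End(M)$-valued form $\omega_M$ with integral $\id_M$. Since $DS_xM\ne0$, there are $\TT$-invariant vectors $v\in M$ and $v^*\in M^*$, both killed by $x$, with $\langle v^*,v\rangle=1$. The density $\langle v^*,\omega_Mv\rangle$ is $Q$-invariant and has nonzero integral. By \eqref{eq limit}, $Q$ has a zero on $K/(K\cap\HH_0)$. This says that $x\in\Ad(K)\h_{\od}$.
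\end{proof}

\subsection{The localization formula}
Let $\CC=\CC_\GG(\TT)$. The fixed locus $\XX^\TT$ is smooth, and its components are $\CC$-orbits. Its normal space at $p$ is $\n_p=\g/(\c+\h_p)$, on which $\TT$ has no invariants. If $x\in\h_p$, then $x$ acts invertibly on $\n_p$, and we set
\begin{equation}\label{eq rho}
\rho_p(x)=\frac{\det\big(x:(\n_p)_{\od}\to(\n_p)_{\ev}\big)}{\prod_{\alpha>0}\alpha(x^2)^{m_\alpha}}\neq0 .
\end{equation}
Here the determinant is taken in fixed bases, $m_\alpha=m_{-\alpha}$ is the multiplicity of the $\TT$-weight $\alpha$ in $(\n_p)_{\ev}$, and the product contains one weight from each pair $\pm\alpha$.

\begin{prop}\label{prop localization}
Let $\ZZ$ be a connected subgroup centralizing $x$, with $K\cap\ZZ_0$ maximal compact in $\ZZ_0$. Suppose that $\ZZ$ is transitive on each component of $\XX^\TT$ containing a zero of $Q$. Let $\FF_1,\dots,\FF_s$ be those of these components which meet $\XX_c$, with base points $p_i\in\XX_c$. Then for every smooth $Q$-invariant density $\omega$,
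\[
\int_{\XX_c}\omega=\sum_i\rho_{p_i}(x)\int_{(\FF_i)_c}\omega_i .
\]
Here $\omega_i$ is the restriction of $\omega$ to $\FF_i$, divided by a $\ZZ$-invariant trivialization of the normal Berezinian which does not depend on $x$ or $\omega$.
\end{prop}

\begin{proof}
Let $\YY$ be the union of the components of $\XX^\TT$ containing a zero of $Q$, and let $I$ be its ideal. Since $\ZZ$ centralizes $x$, the field $Q$ vanishes identically on $\YY$. It induces an invertible bundle map $Q_1$ of $I/I^2$.

We may take the $\theta_j$ in $I$, and so that the differentials of the $u_j$ span the even conormal spaces of $\YY$. Indeed, along $\YY$ we use the invertibility of $Q_1$, and at a point outside $\YY$ we multiply a suitable $\theta$ by an even element of $I$ not vanishing there. Then $\eta$ vanishes on $\YY$. Being $T_c$-invariant, it vanishes to second order. If $\eta_2$ is its quadratic part, the quadratic part of $\Phi$ is $Q_1\eta_2$, and this has positive definite body.

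Take a partition of unity near $\YY_c$, and local coordinates $(y,\zeta)$ in which the $\zeta$ cut out $\YY$. The substitution $\zeta\mapsto\zeta/\sqrt t$ has Berezinian $1$, since $\n_p$ has equal even and odd dimensions. After this substitution, $t\Phi$ converges to $Q_1\eta_2$, and the coefficients of the integrand in \eqref{eq limit} are bounded by a fixed polynomial times a Gaussian. By dominated convergence, the limit is obtained by integrating $e^{-Q_1\eta_2}$ over the normal spaces, and then integrating against $\omega$ over $\YY_c$.

It remains to compute the normal integral. A local section of $\ZZ\to\FF_i$, with body in $K$, trivializes the normal bundle so that $Q_1$ is the constant operator $x$ on $\n_{p_i}$. The integral does not change if we replace $\eta_2$ by another $T_c$-invariant odd quadratic form $\eta'$ for which $Q_1\eta'$ has positive definite body. This follows from the argument for \eqref{eq limit}, applied to the segment joining the two forms.

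Choose complex coordinates $w_j$ on the real even normal space with $Q_1^2w_j=\alpha_j(x^2)w_j$, where $\alpha_j>0$. Put $\psi_j=Q_1w_j$ and $\bar\psi_j=Q_1\bar w_j$, and take $\eta'=\sum\bar w_j\psi_j/\alpha_j(x^2)$. Then
\[
Q_1\eta'=\sum_j\Big(|w_j|^2+\frac{\bar\psi_j\psi_j}{\alpha_j(x^2)}\Big).
\]
Expressing the $\psi_j$ and $\bar\psi_j$ in fixed odd coordinates, we see that the integral of $e^{-Q_1\eta'}$ is $\rho_{p_i}(x)$ times a nonzero constant. We absorb the constant in the trivialization.
\end{proof}

\section{Kac--Moody supergroups}

\subsection{Local subgroups}\label{section local}
Let $\GG$ be Kac--Moody and $\DD=\DD_k$. Set
\[
V=\bigoplus_{i=1}^k(\g_{\beta_i}\oplus\g_{-\beta_i}),\qquad \TT=\DD_0,\qquad \CC=\CC_\GG(\TT),
\]
\[
\NN=\NN_\GG(\DD),\qquad \ZZ=\CC_\GG(\DD),\qquad \RR=\DD\,\CC_0 .
\]
The roots of $\c$ are those orthogonal to all the $\beta_i$, and their root spaces other than $\g_{\pm\beta_i}$ commute with $V$, see \cite{DS,GHSS}. Hence $\c_{\od}=V\oplus\z_{\od}$, and $\CC$ is the identity component of $\NN$. The group $\CC_0$ acts on $V$ through the characters $\pm\beta_i$, with kernel $\ZZ_0$. The $\beta_i$ span a saturated sublattice, so $\ZZ$ is connected.

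We have $\ZZ\DD/\DD=\ZZ/\TT$ and $\CC/\RR=\ZZ/\ZZ_0$. The module $\Ber(\g/\r)$ is trivial, because roots come in opposite pairs. We fix a maximal compact subgroup $K\sub\GG_0$ containing the compact form of the chosen maximal torus. Then $K$ meets $\TT$, $\CC_0$ and $\ZZ_0$ in maximal compact subgroups, and it meets every component of $\NN_0$.

We call $x\in V$ \emph{generic} if $x^2$ generates $\TT$. The generic elements form the complement of countably many hypersurfaces, and all their coordinates in a basis of root vectors are nonzero.

\begin{lemma}\label{lemma fusion}
If $x\in V$ is generic, $g\in\GG_0$ and $\Ad(g^{-1})x\in V$, then $g\in\NN_0$.
\end{lemma}

\begin{proof}
Put $x'=\Ad(g^{-1})x$. Its square generates $g^{-1}\TT g$, so this torus lies in $\TT$ and hence equals $\TT$. Thus $x'$ is generic and $g$ normalizes $\CC_0$. The $\CC_0$-orbit of either $x$ or $x'$ spans $V$, so $g$ preserves $V$.
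\end{proof}

We need one known result on simple modules. Let $x_0$ be the sum of nonzero vectors in $\g_{\beta_1},\dots,\g_{\beta_k}$, so that $DS_{x_0}\g=\z/[V,V]$.

\begin{thm}[\cite{DS,Se1,HW,GH,Go2}; see the survey \cite{GHSS}]\label{thm KW}
If $L$ is simple of atypicality $k$, then $DS_{x_0}L$ is a direct sum of typical simple modules, and its supercharacter is nonzero.
\end{thm}

\begin{cor}\label{cor KW}
Let $L$ be simple of atypicality $k$. There is a nonempty $\NN$-stable set of projective simple $\ZZ/\TT$-modules, each of which is a summand of $DS_xL$, up to parity, for every generic $x$.
\end{cor}

\begin{proof}
For any $x\in V$, the supercharacter of the $\ZZ$-module $DS_xL$ is the restriction to $\ZZ_0$ of the supercharacter of $L$. So it is independent of $x$ and invariant under $\NN_0$. By highest weight theory, the supercharacters of simple $\ZZ$-modules, taken up to parity, are linearly independent. Take the simple modules which occur with nonzero coefficient. They are typical by Theorem \ref{thm KW}, hence projective.
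\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop lower}
Suppose that $M$ is relatively $\HH$-projective, and that $DS_xM\neq0$ for all generic $x\in V$. Then $\HH$ contains a conjugate of $\DD$.
\end{prop}

\begin{proof}
We may assume that $\HH$ is connected and, after conjugating it, that $K\cap\HH_0$ is maximal compact in $\HH_0$. The fixed locus of $T_c$ on $K/(K\cap\HH_0)$ is a compact manifold whose components are orbits of $K\cap\CC_0$. Choose points $p_1,\dots,p_s$, one in each component, and put $W_i=V\cap\h_{p_i}$. By Theorem \ref{thm compact}, every generic $x\in V$ lies in
\[
\bigcup_{i=1}^s\Ad(K\cap\CC_0)\,W_i .
\]

Suppose that every $W_i$ is a proper subspace of $V$, and choose a nonzero linear form $\lambda_i$ vanishing on it. Let $t_1,\dots,t_{2k}$ be the coordinates of $x$ in a basis of root vectors. The group $K\cap\CC_0$ multiplies each $t_j$ by a scalar of absolute value $1$. If
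\[
|t_1|\gg|t_2|\gg\dots\gg|t_{2k}|>0,
\]
then for every $i$ and every $c\in K\cap\CC_0$, the first nonzero term of $\lambda_i(\Ad(c)x)$ dominates the sum of the others. So $x$ lies outside the above union. These inequalities define a nonempty open set, which contains generic elements. This is a contradiction.

Hence $V\sub\h_{p_i}$ for some $i$, and the stabilizer of $p_i$ contains $\DD$.
\end{proof}

\subsection{The Brauer homomorphism}
For $a\in A^\RR$, define
\[
\Tr_\RR^\NN(a)=\sum_{n\in\NN_0/\CC_0}n\cdot\Tr_\RR^\CC(a).
\]
The following is the analogue of the formula $\operatorname{Br}_D\circ\Tr_D^G=\Tr_D^{N_G(D)}\circ\operatorname{Br}_D$ for finite groups.

\begin{prop}\label{prop brauer}
There is a constant $\kappa\neq0$ such that for every $\GG$-module $A$, every $a\in A^\RR$ and every generic $x$,
\[
\Tr_\RR^\GG(a)=\kappa\,\Tr_\RR^\NN(a)\quad\text{in }DS_xA .
\]
\end{prop}

\begin{proof}
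It suffices to compare the values on both sides of a $\TT$-invariant functional $\lambda\in A^*$ killed by $x$. The density $\lambda(\omega_a)$ on $(\GG/\RR)_c$ is $Q$-invariant. By Lemma \ref{lemma fusion}, the zeros of $Q$ are the points $n\RR$ with $n\in\NN_0/\CC_0$, and we may take $n\in K$. The component of the $\TT$-fixed locus through $n\RR$ is a copy of $\ZZ/\ZZ_0$. So Proposition \ref{prop localization} applies.

At the base point $p=e\RR$ the normal space is $\n=\g/\c$. The even invariant form on $\g$ identifies its weight space $\n_{-\alpha}$ with the dual of $\n_\alpha$. Therefore the determinant of $x:(\n_{-\alpha})_{\od}\to(\n_{-\alpha})_{\ev}$ is a constant multiple of the determinant of $x:(\n_\alpha)_{\ev}\to(\n_\alpha)_{\od}$. The product of the latter with the determinant of $x:(\n_\alpha)_{\od}\to(\n_\alpha)_{\ev}$ is $\alpha(x^2)^{m_\alpha}$. By \eqref{eq rho}, $\rho_p(x)$ is independent of $x$.

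The base component thus contributes $\kappa\,\lambda(\Tr_\RR^\CC a)$, with $\kappa\ne0$ independent of $x$. Translation by $n^{-1}$ preserves the $A$-valued density $\omega_a$, up to the action of $n$ on $A$. It carries the component through $n\RR$ to the base component, and replaces $x$ by the generic element $\Ad(n^{-1})x$. Hence that component contributes $\kappa\,\lambda(n\cdot\Tr_\RR^\CC a)$.
\end{proof}

\begin{prop}\label{prop upper}
Let $\Sigma$ be an $\NN$-orbit of projective simple $\ZZ/\TT$-modules, taken up to parity, and let $x$ be generic. Suppose that $DS_xM$ has a summand in $\Sigma$ for some $M\in\BB$. Then $\BB$ is relatively $\DD$-projective, and $DS_xM'$ is a sum of modules in $\Sigma$ for every $M'\in\BB$.
\end{prop}

\begin{proof}
The modules in $\Sigma$ are simple and projective, so they correspond to a finite-dimensional direct factor $E$ of the algebra $\C[\ZZ]^*\sub\C[\GG]^*$. Its unit $e$ is $\NN$-invariant. It acts on any $\ZZ$-module as the projection onto the $\Sigma$-isotypic part.

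Under conjugation, $\DD$ acts trivially on $E$. As a $\ZZ/\TT$-module, $E$ is a summand of $\bigoplus_{P\in\Sigma}\End(P)$, so it is injective. It is then injective over $\CC/\DD$, which contains $\ZZ/\TT$ as a normal subgroup with even quotient. Hence the map $\C\to E$, $1\mapsto e$, extends to $\C[\CC/\RR]$. By \eqref{eq frobenius}, we get $e=\Tr_\RR^\CC(a)$ for some $a\in E^\RR$.

Put $z=\Tr_\RR^\GG(a)$. By Proposition \ref{prop brauer}, $z$ acts on $DS_xM'$ as $\kappa\,|\NN_0/\CC_0|\,e$, for every $\GG$-module $M'$. In particular, $z$ is not nilpotent on $M$. By Lemma \ref{lemma higman} and its proof, $z$ is invertible on $\BB$, and $\BB$ is relatively $\RR$-projective. The invertibility of $z$ gives the last claim. Finally, $\DD$ is splitting in $\RR$, since it has the same odd part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm KM}]
The implication (1)$\Rightarrow$(2) is trivial. We get (2)$\Rightarrow$(3) from Corollary \ref{cor KW} and Proposition \ref{prop lower}, and (3)$\Rightarrow$(1) from Corollary \ref{cor KW} and Proposition \ref{prop upper}.
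\end{proof}

\begin{remark}
For the principal block we may use the trivial module in place of Theorem \ref{thm KW}. We obtain a uniform proof that $\DD_k$ is the unique Sylow subgroup up to conjugacy when $k$ is maximal. This recovers, for Kac--Moody supergroups, the results of \cite{SSh,SV,SSV}.
\end{remark}

\begin{remark}\label{remark disconnected}
Theorem \ref{thm KM} extends to any $\GG$ whose identity component $\GG^\circ$ is Kac--Moody. For (3)$\Rightarrow$(1), note that $\GG^\circ$ is splitting in $\GG$. For (2)$\Rightarrow$(3), take $\HH$ connected. Over $\GG^\circ$, the module $\C[\GG/\HH]$ is a finite sum of modules $\C[\GG^\circ/g\HH g^{-1}]$. A simple $\GG^\circ$-summand of the given module has a local endomorphism ring, so it is projective relative to one of the groups $g\HH g^{-1}$.
\end{remark}

\section{The queer supergroup}\label{section queer}

\subsection{Blocks}
Let $\GG=Q(n)$. We write odd elements of $\q(n)$ as $\xi B$ with $B\in\gl(n)$, so that $[\xi B,\xi B']=BB'+B'B$. Up to parity, the simple modules $L(\lambda)$ are labelled by weakly decreasing integer sequences in which only $0$ may be repeated. The \emph{core} of $\lambda$ is obtained by deleting all zeros and all pairs $a,-a$. Cores label the blocks, and $L(\lambda)$ is projective when $\lambda$ equals its core, see \cite{Se2,GrS}.

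Let $\BB$ have core $\mu$, with $n-k$ entries. Let $\lambda$ be obtained by inserting $k$ zeros in $\mu$, and put $M=L(\lambda)$. Renumber the coordinates so that the zeros are in positions $1,\dots,k$. Let $Q(k)$ act on these positions and $\ZZ=Q(n-k)$ on the others. Let $\TT$ be the diagonal torus of $Q(k)_0$, and let $V$ consist of the elements
\[
x=\xi\diag(c_1,\dots,c_k,0,\dots,0).
\]
Then $\CC_\GG(\TT)=Q(1)^k\times\ZZ$. We take $K=U(n)$, and call $x$ generic if $x^2$ generates $\TT$.

The highest weight space $M_\lambda$ is a simple module over a Clifford algebra whose form has radical $V$. So $V$ acts by zero on $M_\lambda$, and $M_\lambda$ survives in $DS_xM$. It follows that $DS_xM$ has the projective simple $\ZZ$-module $L(\mu)$ as a summand, up to parity.

\subsection{The upper bound}
Put $\RR=Q(k)\times\ZZ_0$. The module $\Ber(\g/\r)$ is trivial. Let $x$ be generic and $g\in\GG_0$. If $\Ad(g^{-1})x\in\q(k)$, then $g$ preserves the image and the kernel of the matrix of $x$, so $g\in\RR_0$. Thus $x$ has only one zero on $\GG/\RR$, and the component of the $\TT$-fixed locus through it is $\ZZ/\ZZ_0$.

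As in Proposition \ref{prop upper}, the central idempotent $e\in\C[\ZZ]^*$ of $L(\mu)$ equals $\Tr_{\ZZ_0}^\ZZ(a)$ for some $\ZZ_0$-invariant $a\in\C[\ZZ]^*$. This element commutes with $Q(k)$, so it is $\RR$-invariant. By Proposition \ref{prop localization}, $\Tr_\RR^\GG(a)$ acts on $DS_xM$ as a nonzero multiple of $e$. By Lemma \ref{lemma higman}, $\BB$ is relatively $\RR$-projective, and hence relatively $Q(k)$-projective. The subgroup in Theorem \ref{thm Q} is splitting in $Q(k)$ by \cite{SSh}. This proves one direction of the theorem.

\subsection{The lower bound}
Suppose that $M$ is relatively $\HH$-projective, with $\HH$ connected and $K\cap\HH_0$ maximal compact in $\HH_0$. Choose an invariant form $\omega_M$ on $\XX=\GG/\HH$ with integral $\id_M$. Take $v\in M_\lambda$ and a dual weight vector $v^*$ with $\langle v^*,v\rangle=1$. The density $\omega=\langle v^*,\omega_Mv\rangle$ is invariant under all of $V$, and its integral is nonzero.

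The even part of $\CC_\GG(\TT)$ fixes $V$ pointwise, so $V\cap\h_p$ is constant along each of the finitely many components of $\XX^\TT$. Let $x$ be generic and outside those of these subspaces which are proper. Then the zeros of $x$ lie on the components with $V\sub\h_p$, and $\ZZ$ is transitive on each of them.

We compute $\rho_p(x)$ at such a point. The nonzero $\TT$-weights of $\g$ are $\pm\varepsilon_a$ and $\varepsilon_a-\varepsilon_b$, with $a,b\leq k$. On the weight spaces of $\pm\varepsilon_a$, the element $x$ acts as $c_a$ times a fixed operator, and $\varepsilon_a(x^2)=c_a^2$. So these weights contribute a constant to \eqref{eq rho}. The weight space of $\varepsilon_a-\varepsilon_b$ is spanned by $E_{ab}$ and $\xi E_{ab}$, and
\[
[x,E_{ab}]=(c_a-c_b)\,\xi E_{ab},\qquad [x,\xi E_{ab}]=(c_a+c_b)\,E_{ab}.
\]
Since $\h_p$ is quasireductive and contains $x$, it contains either all or none of the two weight spaces of $\pm(\varepsilon_a-\varepsilon_b)$. In the second case, they contribute $(c_a+c_b)^2/(c_a^2-c_b^2)$ to \eqref{eq rho}. Proposition \ref{prop localization} now gives constants $\gamma_i$ such that
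\[
0\neq\int_{\XX_c}\omega=\sum_i\gamma_i\prod_{\substack{a<b\leq k\\ E_{ab}\notin\h_{p_i}}}\frac{c_a+c_b}{c_a-c_b}.
\]
This holds on a dense set of $x$, so it is an identity of rational functions.

Evaluate it at a point with distinct coordinates and with $c_1+c_2=c_3+c_4=\dots=0$. Some term must be nonzero. For that term, $\h_{p_i}$ contains $V$ and the weight spaces of $\pm(\varepsilon_{2j-1}-\varepsilon_{2j})$ for all $j\leq k/2$. These generate the subgroup in Theorem \ref{thm Q}, which completes its proof. \qed

\section{The Green and Brauer correspondences}

We return to the notation of Section \ref{section local}.

\subsection{The Green correspondence}

\begin{lemma}\label{lemma full}
Let $M$ be relatively $\DD$-projective, and let $u:M\to M'$ be an $\NN$-morphism of $\GG$-modules. Then there is a $\GG$-morphism $\tilde u:M\to M'$ with $DS_x\tilde u=DS_xu$.
\end{lemma}

\begin{proof}
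Write $\id_M=\Tr_\RR^\GG(a)$ and put $\tilde u=\Tr_\RR^\GG(ua)$. Applying Proposition \ref{prop brauer} twice, we get
\[
DS_x\tilde u=\kappa\,DS_x\big(u\,\Tr_\RR^\NN a\big)=DS_xu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm BG}(2)]
By Lemma \ref{lemma full}, $\End_\NN(M)$ has the same image in $\End(DS_xM)$ as the local ring $\End_\GG(M)$. This image has no nontrivial idempotents, so exactly one summand of $\Res_\NN M$ survives $DS_x$.

Suppose $f(M)\cong f(M')$. The lemma gives $\GG$-morphisms $M\to M'\to M$ whose composite is the identity on $DS_xM$. This composite is not nilpotent, so it is invertible. As $M'$ is indecomposable, $M\cong M'$.
\end{proof}

\subsection{Brauer's first main theorem}

\begin{proof}[Proof of Theorem \ref{thm BG}(1)]
By Theorem \ref{thm KM}, the blocks with defect group $\DD$ are those of atypicality $k$. For such a block $\BB$, Corollary \ref{cor KW} and Proposition \ref{prop upper} show that the summands of the modules $DS_xM$, $M\in\BB$, form a single orbit $\Sigma(\BB)$. This orbit does not depend on the generic element $x$. Moreover, every member of it occurs in $DS_xL$ for every simple $L\in\BB$.

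\emph{Surjectivity.} By Lemma \ref{lemma fusion}, the zeros of $x$ on $\GG/\DD$ lie on the smooth closed subvariety $\NN/\DD$. The vector field of $x$ vanishes identically on this subvariety, and $x$ is invertible on its normal spaces. Under these hypotheses, the localization theorem of \cite{SSh2} says that restriction of functions induces an isomorphism
\[
DS_x\C[\GG/\DD]\cong\C[\NN/\DD].
\]
Every simple $\ZZ/\TT$-module is a subquotient of the right side. So a given orbit $\Sigma$ occurs in $DS_xM$ for some finite-dimensional $M$, which we may take to lie in one block $\BB$.

Let $j$ be the atypicality of $\BB$. By Proposition \ref{prop upper}, $\BB$ is relatively $\DD_k$-projective, so $j\leq k$. By Theorem \ref{thm compact}, $x$ is conjugate into the Lie superalgebra of $\DD_j$. Comparing tori, we get $k\leq j$. Hence $\BB$ has defect group $\DD$, and $\Sigma(\BB)=\Sigma$.

\emph{Injectivity.} Suppose that $\Sigma(\BB)=\Sigma(\BB')$. Choose simple modules $L\in\BB$ and $L'\in\BB'$, and put $A=\Hom(L,L')$. For every generic $x$, the $\ZZ$-module $DS_xA$ has a summand $\End(P)$, up to parity, with $P$ projective and simple.

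Consider the complex of polynomial maps $a:V\to A^\TT$, with differential $(da)(y)=y\cdot a(y)$. Its $\CC_0$-invariant part computes $H^\bullet(\RR,A)$. Choose a generic $x$ at which the cohomology of $x$ on $A^\TT$ has minimal dimension. Then $DS_xA$ is the fibre at $x$ of the cohomology of this complex. The $\CC_0$-orbit of $x$ is closed in $V$, with stabilizer $\ZZ_0$. So every $\ZZ_0$-invariant vector in $DS_xA$ is the value at $x$ of an invariant cocycle.

Since $\id_P$ is a transfer from $\ZZ_0$, there is an invariant cocycle $a$ with $\Tr_{\ZZ_0}^\ZZ a(x)\neq0$ in $DS_xA$. The elements $\Ad(n^{-1})x^2$, for $n\in\NN_0/\CC_0$, are distinct. After multiplying $a(y)$ by a suitable polynomial in $y^2$, we therefore have
\begin{equation}\label{eq nonzero}
\sum_{n\in\NN_0/\CC_0}n\cdot\Tr_{\ZZ_0}^\ZZ a\big(\Ad(n^{-1})x\big)\neq0\quad\text{in }DS_xA .
\end{equation}
Passing to a homogeneous component, we may assume that $a$ has degree $j$.

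Let $\Omega^j$ be the $j$th syzygy of $\C$ in the Koszul resolution $U(\g)\otimes_{U(\g_{\ev})}S^\bullet\g_{\od}$. For generic $y\in V$, the space $DS_y\Omega^j$ is spanned by the class of $1\otimes y^j$. The restriction of this resolution to $\RR$ is a projective resolution containing the Koszul resolution for $\RR$. So $a$ is represented by an $\RR$-morphism $\Omega^j\to A$, which sends the class of $1\otimes y^j$ to the class of $a(y)$.

By Proposition \ref{prop brauer} and \eqref{eq nonzero}, the transfer of this morphism to $\GG$ is not killed by $DS_x$. In particular, it does not factor through a projective module. Thus $\Ext^j_\GG(L,L')$ or $\Ext^j_\GG(L,\Pi L')$ is nonzero, and $\BB=\BB'$.
\end{proof}

\section{Counterexamples}

In this section we prove the three parts of Theorem \ref{thm counter}.

\subsection{Nonconjugate defect groups}
Let $\GG=SP(2)$, so that $\GG_0=SL(2)$ and
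\[
\g=(\sl(2)\otimes\C[\xi])\rtimes\C\d,\qquad [\d,y\xi]=y\quad\text{for }y\in\sl(2).
\]
Let $e,h,f$ be the standard basis of $\sl(2)$, and put $E=e\xi$, $H=h\xi$, $F=f\xi$. These span the Lie superalgebra of an odd abelian subgroup $\AA$. We identify subgroups of $\AA$ with subspaces of this span.

Consider the modules on which $-1\in SL(2)$ acts by $-1$. The operator $h$ is invertible on them. Up to parity, the simple ones are the modules
\[
L_n=U_n\oplus\d U_n,\qquad n\text{ odd},
\]
induced from the $(n+1)$-dimensional simple modules $U_n$ of $SL(2)\ltimes\AA$. The element $y\xi$ kills $U_n$ and sends $\d v$ to $yv$. Let $\BB$ be the block of $L_3$. We claim that
\[
W_1=\langle E,F\rangle,\qquad W_2=\langle E,H\rangle
\]
are both defect groups of $\BB$ and vertices of $L_3$. They are not conjugate, since the Killing form has rank $2$ on the first and rank $1$ on the second.

Let $W$ be a plane in $\AA$ with complement $\C y\xi$. The transfer from $W$ to $\GG$ is computed by taking the bracket with $y\xi$, averaging over $SL(2)$, and taking the bracket with $\d$. An even operator $a$ on $L_n$ has components $a_0$ on $U_n$ and $a_1$ on $\d U_n$. If $a$ is $W$-invariant, its transfer is therefore a nonzero multiple of the scalar
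\begin{equation}\label{eq trace}
\tr(ya_1-a_0y).
\end{equation}

For $W_1$, let $s=\diag(i,-i)\in SL(2)$, and let $a$ be the product of $s$ with the parity operator. Both factors anticommute with $E$ and $F$, so $a$ is a natural $W_1$-invariant operator. With $y=h$, the scalar \eqref{eq trace} is $\pm2\tr(hs)=\pm2i^n(n+1)\neq0$.

For $W_2$, put $\varphi=1/(h(h+2))$ and $b=\d e\varphi$, and let $a=[H,b]$. This natural operator commutes with $H$. Using $[H,e]=2E$ and $hE=E(h+2)$, we compute
\[
[E,b]=e^2\varphi-\d eE\,\frac{4\varphi}{h+4},\qquad
[H,e^2\varphi]=4eE\varphi=\Big[H,\d eE\,\frac{4\varphi}{h+4}\Big].
\]
Hence $[E,a]=-[H,[E,b]]=0$, and $a$ is $W_2$-invariant. On $L_n$ we have $a_0=eh^{-1}$ and $a_1=h^{-1}e$. With $y=f$, the scalar \eqref{eq trace} is $\tr(h^{-1}[e,f])=n+1\neq0$. By Lemma \ref{lemma higman}, $\BB$ is projective relative to both $W_1$ and $W_2$.

It remains to show that $L_3$ is not projective relative to any line $\C y\xi$. The transfer from a line is odd, so consider an odd invariant operator $a$. Let $q\in\End(U_3)$ be its component from $U_3$ to $\d U_3$. The other component commutes with $\AA$ and does not contribute to the transfer. Invariance means that $yq=qy=0$.

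If $y$ is semisimple, it is invertible on $U_3$, so $q=0$. Otherwise we may take $y=e$. Then $q$ sends the lowest weight vector to a multiple of the highest one, and kills the other weight vectors. The transfer of $a$ is a multiple of
\[
\tr(hqf-fqh)=2\tr(qf)=0 .
\]
So the identity is not a transfer from a line, which proves the claim.

\subsection{Nonconjugate vertices}
Let $\GG=GL(n|n)$ with $n\geq2$, and write $\g=\g_{-1}\oplus\g_0\oplus\g_1$. Let $\AA$ be the odd abelian subgroup with Lie superalgebra $\g_1$, and put $\PP=\GG_0\ltimes\AA$. The Kac module $\Delta=U(\g)\otimes_{U(\g_0+\g_1)}\C$ is indecomposable. It is relatively $\PP$-projective, and hence relatively $\AA$-projective.

Let $v$ be the generator of $\Delta$, let $\epsilon:\Delta\to\C$ be the quotient map, and let $y_1,\dots,y_r$ be a basis of $\g_{-1}$. The module $\Delta$ is also coinduced from the $\PP$-module $\Lambda^r\g_{-1}$, which is the restriction of a power of the Berezinian. So $w=y_1\cdots y_rv$ spans a one-dimensional $\GG$-submodule, and $\g_1w=0$.

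Since $\epsilon$ kills $\g_{-1}\Delta$, the formula for the transfer from $\PP$ gives
\[
\epsilon\big(\Tr_\PP^\GG(u)\,v\big)=c\,\epsilon(uw)
\]
for a nonzero constant $c$. If $u$ is a transfer from a proper subgroup of $\AA$, then $u$ lies in the $\GG_0$-submodule $[\g_1,\End\Delta]$. In that case $\epsilon(uw)=0$, because $\epsilon$ kills $\g_1\Delta$ and $\g_1w=0$. Hence $\id_\Delta$ is not a transfer from a proper subgroup of $\AA$, and $\AA$ is a vertex of $\Delta$.

On the other hand, every module is projective relative to the Sylow subgroup $SL(1|1)^n$, so $\Delta$ has a vertex inside that subgroup. No conjugate of $\AA$ lies there: the odd abelian subalgebras of $\sl(1|1)^n$ have dimension at most $n$, while $\dim\g_1=n^2$.

\subsection{Derived categories}
Let $\GG=GL(2|2)$. The normalizer of its Sylow subgroup is
\[
\NN=(GL(1|1)\times GL(1|1))\rtimes S_2 .
\]
The Sylow subgroup acts on the principal block of $\NN$ through an odd abelian quotient, so this is a natural test case for Brou\'e's abelian defect conjecture.

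A linear equivalence of unbounded derived categories preserves the compact objects, which are the perfect complexes. It therefore preserves the Euler form $\chi$ on their Grothendieck group. The Cartan matrix of the principal block of $\GG$ is symmetric, and all its diagonal entries equal $4$, see \cite{BS}. So $\chi(X,X)$ is even for every perfect complex $X$ in this block.

For $GL(1|1)$, let $P_0$ be the projective cover of the trivial module and $P_1$ an adjacent indecomposable projective. Then $\End(P_i)$ has dimension $2$, while $\Hom(P_0,P_1)$ and $\Hom(P_1,P_0)$ have dimension $1$. The projective module $P=\Ind_{\NN^\circ}^\NN(P_0\boxtimes P_1)$ lies in the principal block of $\NN$, and
\[
\chi(P,P)=\dim\End(P_0\boxtimes P_1)+\dim\Hom(P_0\boxtimes P_1,P_1\boxtimes P_0)=4+1=5 .
\]
Hence the two blocks are not derived equivalent. \qed

\end{document}
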